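\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_S}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Longitudinal Single-Spin Asymmetries for Jets and Charm:
Threshold Resummation through the $W$ and $Z$ Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend threshold resummation for parity-violating single-spin asymmetries in jet and charm production beyond leading logarithms, at fixed rapidity and with full color. Near an $s$-channel resonance the usual formalism fails, because soft gluons resolve the lifetime of the boson. We derive a factorization formula for this region and compute the interference between production and decay in closed form. This gives N$^3$LL accuracy for the squared $W$ amplitude, which dominates the polarized charm cross section, and NNLL accuracy for the interference of the resonances with gluon exchange. Non-resonant terms are given at NLL. Already at NLL the Jacobian peak changes its shape, which lowers the maximum of the charm asymmetry in moment space.
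\end{abstract}

\section{Introduction}
Parity-violating single-spin asymmetries (SSAs) in polarized proton collisions distinguish quark from anti-quark helicity distributions. The RHIC measurements with leptonic $W$ decays are now part of global analyses~\cite{Nocera}, and their QCD corrections are well studied~\cite{NY,MuV,RV}.

Hadronic final states have higher rates, but their theory is less advanced. The lowest-order (LO) cross sections were given in~\cite{BGS}, and the ${\cal O}(\as^2\alpha_W)$ corrections in~\cite{MNR}. Arnold, Metz and Vogelsang~\cite{AMV} resummed the leading threshold logarithms (LL) for inclusive jets, treating rapidity cuts approximately. They also found at LO that selecting charm raises the asymmetry to $10$--$15\,\%$ in a peak generated mainly by $s$-channel $W$ production. Jet pairs were studied at LO in~\cite{BN}. For pure QCD scattering, single-inclusive resummation is known at next-to-leading logarithmic (NLL) accuracy~\cite{LOS,dFV,CGT,LMR} and at NNLL~\cite{HRSV}, and recoil can be included~\cite{LSV}. These treatments require a hard amplitude that is insensitive to soft momenta. They therefore do not apply at the resonance, where the charm asymmetry is largest.

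In this paper we remove that restriction. The main results are the factorization formula~(\ref{e:master}), its color factors~(\ref{e:RC}) and~(\ref{e:RR}), and the resummed Jacobian peak, Eqs.~(\ref{e:peak}) and~(\ref{e:shape}). To our knowledge they are new. Several ideas behind them are not. The exponentiation of soft photons near a resonance, and its interpretation in terms of the lifetime, come from QED~\cite{GPS}. The separation of resonant and pointlike terms is that of unstable-particle effective theory~\cite{BCSZ}. The cancellation of production--decay interference in inclusive rates was shown in~\cite{FKM}, and the role of the width in color evolution was discussed in~\cite{Sung}. The abelian nature of two-gluon exchange between color singlets was exploited for vector boson fusion in~\cite{LMP}.

\section{Parity-violating SSAs in color space}
For $\vec p+p\to h+X$, with $h$ a hadron or a narrow jet, we have
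\begin{equation}
\frac{d\sigma_{\rm pol}}{dp_T^2\,d\eta}=\sum_{a,b,c}\int dx_1dx_2\frac{dz}{z^2}\,
\Delta f^a(x_1)f^b(x_2)D_c(z)\;\hat s\,\frac{d\hat\sigma_{\rm pol}}{d\hat t\,d\hat u}\,.
\end{equation}
Here $p_c=p_h/z$, $\hat t=(p_a-p_c)^2$, $\hat u=(p_b-p_c)^2$, and $\hat\sigma_{\rm pol}=\frac14\sum\lambda_a\hat\sigma_{\lambda_a\lambda_b}$. Omitting the weight $\lambda_a$ and replacing $\Delta f$ by $f$ gives $\sigma_{\rm unp}$, and $A_L=\sigma_{\rm pol}/\sigma_{\rm unp}$. The function $D_c$ is a fragmentation function or, up to powers of the jet radius $R$, a semi-inclusive jet function~\cite{KRV}. It is an input, like the parton densities, and for jets it contains the non-global logarithms. Our statements of accuracy refer to $\hat\sigma$. Quarks are massless, and we use the helicity-conserving $\overline{\rm MS}$ scheme.

We define
\begin{equation}
Q^2=-\hat t-\hat u,\quad s_4=\hat s-Q^2,\quad v=1-\bar v=-\frac{\hat u}{Q^2},\quad y=\ln\frac v{\bar v}\,.
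\end{equation}
The partonic rapidity is $\hat\eta=y/2$, and threshold is $s_4\to0$. At tree level only four-quark processes violate parity. For these, $d\hat\sigma_{\lambda_a\lambda_b}/d\hat t\,d\hat u=\delta(s_4)\langle A|A\rangle/(144\pi Q^4)$, with a sum over final helicities and the recoiling flavor understood.

We need the amplitudes underlying~\cite{BGS} as color vectors. For $x=\hat s,\hat t,\hat u$, let $G_x=g_S^2Q^2/x$ if the flavors allow gluon exchange in that channel, and $G_x=0$ otherwise. Let
\begin{equation}
E_x=\sum_{V=\gamma,Z,W}\frac{g_Vg_V'\,Q^2}{x-M_V^2+iM_V\Gamma_V\Theta(x)}\,,
\end{equation}
where $g_V,g_V'$ are the chiral couplings at the two vertices. For the $W$ they are $g_2V_{qq'}/\sqrt2$ on left-handed fields, with $g_2^2=4\pi\alpha_W$.

For $q(a)\bar q(b)\to q(c)\bar q(d)$ we use the orthonormal states $\ket1=\delta_{ba}\delta_{cd}/3$ and $\ket8=T^A_{ba}T^A_{cd}/\sqrt2$. The color Fierz identity gives
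\begin{equation}
\ket{A_s}=3E_s\ket1+\sqrt2\,G_s\ket8,\quad
\ket{A_t}=(E_t+\tfrac43G_t)\ket1+\sqrt2\,(2E_t-\tfrac13G_t)\ket8 .
\end{equation}
Up to phases, the amplitude is $2v(\ket{A_s}+\ket{A_t})$ if all four fields have the same chirality. If the two fermion lines have opposite chirality, the amplitudes are $2\bar v\ket{A_s}$ and $2\ket{A_t}$. For $qq\to qq$, in the orthonormal sextet--antitriplet basis,
\begin{equation}\label{e:qq}
\ket{A_{t,u}}=\sqrt6\,(E_{t,u}+\tfrac13G_{t,u})\ket6\pm\sqrt3\,(E_{t,u}-\tfrac23G_{t,u})\ket{\bar3},
\end{equation}
and the corresponding amplitudes are $2(\ket{A_t}+\ket{A_u})$, $2v\ket{A_t}$ and $2\bar v\ket{A_u}$. The same expressions hold for two anti-quarks, whose helicity is opposite to their chirality. Other orderings of the partons follow from $v\leftrightarrow\bar v$.

In each flavor channel at most one boson, of mass $M$ and width $\Gamma_V$, can resonate. We separate its contribution by writing
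\begin{equation}\label{e:split}
\ket A=\ket C+\frac{\rho}{\omega}\ket1,\qquad \omega=\frac{Q^2-M^2+iM\Gamma_V}{Q^2}\,,
\end{equation}
with $\rho=6v\,g_Vg_V'$ or $6\bar v\,g_Vg_V'$. We call $\ket C$ the pointlike part.

\section{Resummation of threshold logarithms near a resonance}
Consider the transform at fixed $Q^2$ and $v$,
\begin{equation}
\tilde\sigma(N)=\int_0^\infty ds_4\,e^{-Ns_4/Q^2}\,\frac{d\hat\sigma_{\lambda_a\lambda_b}}{d\hat t\,d\hat u}\,.
\end{equation}
The resonance region is $N\to\infty$ with $N\omega$ fixed, so that soft energies $Q/N$ are comparable to the width. We keep the leading power of $N$ in each term and neglect electroweak loops other than those giving the width. We count $\ln N\sim1/\as$, and N$^k$LL means a relative error of ${\cal O}(\as^k)$.

Our starting point is the standard leading-power factorization of soft and collinear gluons~\cite{LOS,CGT,HRSV}, which we take as given. It represents a hard vertex by an $\overline{\rm MS}$ hard coefficient with one lightlike Wilson line per parton. The recoiling parton $d$ is described by the inclusive jet function of its mass $m_J^2$, and
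\begin{equation}\label{e:s4}
s_4=m_J^2+2p_d\cdot k\,,
\end{equation}
where $k$ is the total soft momentum. Only the hard coefficients depend on helicity.

The resonant propagator cannot be included in a hard vertex, so we keep it separate. The boson is colorless and has no leading-power coupling to soft gluons. A gluon carrying momentum of order $Q$ between the production and decay sides moves the propagator off resonance and does not contribute to the pole. The pole term thus consists of two color-singlet currents. Each has as its hard coefficient the timelike quark form factor $C_q$. We extract $C_q^2$ from the pointlike coefficient as well, and this defines $\ket{C(\mu)}$ beyond tree level.

Let $k_I$ be the soft momentum, real or virtual, that leaves the incoming lines, and let $P=p_a+p_b\simeq p_c+p_d$. The virtuality of the boson is $q^2=Q^2+s_4-2P\cdot k_I$, so that
\begin{equation}\label{e:time}
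\frac{Q^2}{q^2-M^2+iM\Gamma_V}=-i\int_0^\infty d\tau\,e^{i\tau\omega}\,e^{i\tau s_4/Q^2}\,e^{-2i\tau P\cdot k_I/Q^2}.
\end{equation}
This holds for any number of gluons. The last factor translates the incoming Wilson lines by $-2\tau P/Q^2$. Denote the time in the conjugate amplitude by $\tau'$. The middle factor then replaces the Laplace variable by
\begin{equation}
K=N-i\theta,\qquad\theta=\tau-\tau'.
\end{equation}
By~(\ref{e:s4}), the $s_4$ integral factorizes into the Laplace-transformed jet function $\tilde\jmath(K)$ and a soft matrix $\mathbf S$. In $\mathbf S$, a real gluon joining line $i$ of the amplitude to line $j$ of the conjugate has weight $e^{-k\cdot X_{ij}}$, with
\begin{equation}\label{e:X}
X_{ij}=\frac2{Q^2}\left[Kp_d+i(\tau_i-\tau_j')P\right],\qquad \tau_a=\tau_b=\tau,\quad\tau_c=\tau_d=0,
\end{equation}
and likewise for $\tau_j'$. A pointlike amplitude has $\tau=0$.

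Suppose first that both amplitudes are resonant. The incoming lines then form one Wilson loop $W_P$, and the outgoing lines another, $W_D$. The cusps of $W_D$ are separated along $p_d$. Its self-corrections are therefore scaleless, and $\langle\frac13{\rm Tr}\,W_D\rangle=1$.

For $W_P$ the separation is $X=2(Np_d+i\theta p_c)/Q^2$. Its average $S_P$ is the fully differential Drell--Yan soft function~\cite{LMaP,LZ}. With $N_{a,b}=p_{a,b}\cdot X$, it depends on $N_aN_b$ and $r$, where
\begin{equation}\label{e:moments}
N_a=vK+i\theta,\quad N_b=\bar vK+i\theta,\quad r=1-\frac{Q^2X^2}{4N_aN_b}=\frac{v\bar vK^2}{N_aN_b}\,.
\end{equation}
Its anomalous dimension is independent of $r$, and at $r=0$ it is the usual threshold soft function. The ratio ${\cal R}(r)=S_P(r)/S_P(0)$ is thus independent of $\mu$. From~\cite{LMaP,LZ},
\begin{align}\label{e:R}
\ln{\cal R}={}&4C_Fa_sH_2+C_Fa_s^2\Big\{C_A\big[(\tfrac{268}9-8\zeta_2)H_2+\tfrac{44}3(H_3-H_{2,1})-8H_4-8H_{2,2}\nonumber\\
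&-16H_{3,1}-16H_{2,1,1}\big]-n_f\big[\tfrac{40}9H_2+\tfrac83(H_3-H_{2,1})\big]\Big\}+{\cal O}(a_s^3).
\end{align}
The $H$ are harmonic polylogarithms of $r$, with $H_2=\Li$, and $a_s=\as/4\pi$ is taken at the scale $Qe^{-\gamma_E}/\sqrt{N_aN_b}$.

For every combination of amplitudes we now define $\Omega$ by $\mathbf S=S_P\,\Omega$. The four form factors combine into $C_{\rm DY}=|C_q|^2S_P(0)$ and $C_{\rm SIA}=|C_q|^2\tilde\jmath$. These are the large-moment coefficient functions of the Drell--Yan process and of semi-inclusive $e^+e^-$ annihilation. We arrive at
\begin{align}\label{e:master}
\tilde\sigma(N)&=\int_0^\infty\frac{d\tau\,d\tau'}{144\pi Q^4}\;C_{\rm DY}\big(\sqrt{N_aN_b}\big)\,{\cal R}(r)\,C_{\rm SIA}(K)\;\bra{A(\tau')}\Omega\ket{A(\tau)},\\
\ket{A(\tau)}&=\delta(\tau)\ket{C(\mu)}-i\rho\,e^{i\tau\omega}\ket1,\nonumber
\end{align}
where $\delta(\tau)$ has unit weight on the half line. Both coefficient functions are known in resummed form through N$^3$LL~\cite{DY,SIA,cusp}. At $\mu=Q$, with a bar on a moment denoting a factor $e^{\gamma_E}$, their expansions begin
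\begin{align}
C_{\rm DY}(n)&=1+\frac{\as C_F}\pi\Big[2\ln^2\bar n-4+\frac{2\pi^2}3\Big],\nonumber\\
C_{\rm SIA}(K)&=1+\frac{\as C_F}\pi\Big[\frac12\ln^2\bar K+\frac34\ln\bar K-\frac94+\frac{5\pi^2}{12}\Big].\label{e:sia}
\end{align}

The complex moments are the ones that collinear factorization requires. Indeed, the inverse transform of~(\ref{e:master}) is a superposition of functions $\exp[(Ns_4+i\theta Q^2)/M^2]$. Rescaling $p_a$ or $p_b$ by $1-x$, or $p_c$ by $1/(1-x)$, multiplies such a function by $e^{-xN_a}$, $e^{-xN_b}$ or $e^{-xK}$ for small $x$.

It remains to calculate $\Omega$. For a pair of lines put $Z_{ij}=(p_i\cdot X)(p_j\cdot X)/(2p_i\cdot p_j)$ and $r_{ij}=1-X^2/4Z_{ij}$. In $d=4-2\epsilon$ the phase-space integral of $e^{-k\cdot X}$ is $\Gamma(1-\epsilon)(X^2)^{\epsilon-1}/(4\pi^{2-\epsilon})$. Exponentiating the eikonal denominators and rescaling the two parameters gives
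\begin{align}
&g_S^2\int\frac{d^{d-1}k}{(2\pi)^{d-1}2k^0}\frac{p_i\cdot p_j\;e^{-k\cdot X}}{(p_i\cdot k)(p_j\cdot k)}\nonumber\\
&\qquad=\frac{\as}{2\pi}\,\Gamma(1-\epsilon)\,(e^{\gamma_E}\mu^2Z_{ij})^\epsilon\int_1^\infty dx\int_1^\infty dx'\,(xx'-r_{ij})^{\epsilon-1}.
\end{align}
Expansion in $r_{ij}$ shows that the double integral is $1/\epsilon^2+\Li(r_{ij})+{\cal O}(\epsilon)$. With $\bar\mu=\mu e^{\gamma_E}$, the finite part is $\as/2\pi$ times
\begin{equation}
F_{ij}(X)=\tfrac12\ln^2(Z_{ij}\bar\mu^2)+\Li(r_{ij})+\frac{\pi^2}{12}\,.
\end{equation}
It is continued analytically from real timelike $X$. If $p_i\cdot X$ or $p_j\cdot X$ vanishes, the integral is scaleless and $F_{ij}=0$.

Virtual gluons contribute only when they join production to decay. The decay lines lie in the future of the production lines, so the Feynman propagator equals the cut propagator. The same integral therefore appears, with opposite sign. Using color operators for all-outgoing partons,
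\begin{align}\label{e:S1}
\mathbf S=1+\frac{\as}{2\pi}\Big\{&-\sum_{i\ne j}\T_i\cdot\T_j\,F_{ij}(X_{ij})\nonumber\\
&+\sum_{i=a,b}\;\sum_{j=c,d}\T_i\cdot\T_j\Big[F_{ij}\Big(\frac{2i\tau P}{Q^2}\Big)+F_{ij}\Big(\frac{-2i\tau'P}{Q^2}\Big)\Big]\Big\}.
\end{align}

On the state $\ket1$ we have $\T_b=-\T_a$ and $\T_d=-\T_c$. The $ab$ terms then reproduce $S_P$, and the $cd$ terms vanish. The others involve only $\T_a\cdot\T_c$ times
\begin{equation}
Y(\alpha,\beta)=F_{ac}-F_{ad}-F_{bc}+F_{bd}\quad\mbox{at}\quad X=\frac2{Q^2}(\alpha p_d+\beta p_c).
\end{equation}
To evaluate $Y$, set $\ell=\ln(\alpha\beta\bar\mu^2/Q^2)$ and $w_{ij}=r_{ij}/(1-r_{ij})$. Landen's identity gives
\[
F_{ij}=\tfrac12\ell^2+\ell\ln(1+w_{ij})-\Li(-w_{ij})+\frac{\pi^2}{12}\,.
\]
The kinematics give $w_{ac}=1/w_{ad}=e^y\alpha/\beta$ and $w_{bc}=1/w_{bd}=e^{-y}\alpha/\beta$. The derivative of $F(w)-F(1/w)$ with respect to $\ln w$ is $\ell+2\ln(1+w)-\ln w$. Integrating it from $w_{bc}$ to $w_{ac}$,
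\begin{equation}
Y(\alpha,\beta)=2\int_{-y}^{y}dx\,\ln\frac{(\beta+\alpha e^x)\bar\mu}{Q}\,.
\end{equation}
Since ${\rm Re}\,\alpha,{\rm Re}\,\beta\ge0$, the logarithm is on its principal branch. The real and virtual terms in which the gluon leaves the production lines of a resonant amplitude combine into $Y(K+i\tau,i\tau)-Y(i\tau,i\tau)=2\psi(-iK/\tau)$, where
\begin{equation}\label{e:psi}
\psi(\zeta)=\int_{\bar v}^{v}\frac{du}{u(1-u)}\ln(1+u\zeta)
=\Big[\Li(-xe^{-y})-\Li(-xe^{y})\Big]_{x=1}^{x=1+\zeta}.
\end{equation}
A resonant conjugate amplitude similarly gives $2\psi(iK/\tau')$. A pointlike one gives $Y(K,0)=4y\ln(K\bar\mu/Q)$. The interference between resonant and pointlike amplitudes is therefore
\begin{equation}\label{e:RC}
\bra C\Omega\ket1=\bra C\Big\{1-\frac{\as}\pi\,\T_a\cdot\T_c\Big[\psi\Big(\frac{-iK}\tau\Big)+2y\ln\frac{K\bar\mu}Q\Big]+{\cal O}(\as^2)\Big\}\ket1 .
\end{equation}
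For $\bra1\Omega\ket C$ one replaces $-iK/\tau$ by $iK/\tau'$.

For two resonant amplitudes the one-loop term vanishes, since $\bra1\T_a\cdot\T_c\ket1=0$. This lets us go one order further. The connected correlator of the two loops needs at least two gluon fields from each. At that order path ordering drops out of the trace, and
\[
\tfrac13{\rm Tr}\,W_{P,D}=1-\tfrac1{12}\phi^A_{P,D}\phi^A_{P,D}+\dots,\qquad\phi^A=g_S\oint dx\cdot A^A .
\]
These terms already supply $g_S^4$, so only free contractions contribute at ${\cal O}(\as^2)$. The contraction between the loops is the one just computed: $\langle\phi_P^A\phi_D^B\rangle=\pm\delta^{AB}\chi$, with $\chi=(\as/\pi)[\psi(-iK/\tau)+\psi(iK/\tau')]$. It is finite, because the poles cancel between real and virtual terms along with $\ln\mu$. Wick's theorem gives $2\cdot8\,\chi^2/144=\chi^2/9$, and hence
\begin{equation}\label{e:RR}
\bra1\Omega\ket1=1+\Big(\frac{\as}{3\pi}\Big)^2\Big[\psi\Big(\frac{-iK}\tau\Big)+\psi\Big(\frac{iK}{\tau'}\Big)\Big]^2+{\cal O}(\as^3).
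\end{equation}
The correction vanishes for long lifetimes, and also for an inclusive decay, $K=0$, as required by~\cite{FKM}.

For two pointlike amplitudes only the pairs $ab$, $ac$ and $bc$ survive in~(\ref{e:S1}). They have $r_{ij}=1$ and $Q^2Z_{ij}/N^2=v\bar v,\ e^y,\ e^{-y}$. With $\T_s=\T_a+\T_b$, color conservation gives $\T_b\cdot\T_c=\T_a\cdot\T_d$ and $\T_s\cdot\T_c=-\T_s^2/2$. We find
\begin{align}
\Omega&=1-\frac{\as}\pi\Big[(\B+\B^\dagger)\ln\frac{N\bar\mu}Q+\T_s^2\ln v\ln\bar v\Big]+{\cal O}(\as^2),\label{e:CC}\\
\B&=\T_s^2\big(i\pi+\tfrac12\ln v\bar v\big)+y\,\T_a\cdot(\T_c-\T_d).
\end{align}
This case is known. It reproduces the color-correlated terms in Eq.~(24) of~\cite{CGT}, once their finite amplitude is converted to $\overline{\rm MS}$ subtraction.

Finally we need the evolution of $\ket C$. Through two loops, a massless hard coefficient has the anomalous dimension $\gamma_{\rm cusp}\sum_{i<j}\T_i\cdot\T_j\ln[\mu^2/(-s_{ij}-i0)]$ plus one constant per parton, where $\gamma_{\rm cusp}=\as/\pi+\dots$~\cite{dipole}. Subtracting the anomalous dimension of $C_q^2$ leaves
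\[
-2\gamma_{\rm cusp}\big[\T_a\cdot\T_c\,(\ln\bar v+i\pi)+\T_a\cdot\T_d\,(\ln v+i\pi)\big]=\gamma_{\rm cusp}\B .
\]
Therefore
\begin{equation}\label{e:evol}
\ket{C(\mu)}=e^{-\xi\B}\ket{C(Q)},\qquad\xi=\int_\mu^Q\frac{d\mu'}{\mu'}\,\gamma_{\rm cusp}(\as(\mu')).
\end{equation}
This cancels the explicit $\mu$ dependence of~(\ref{e:CC}). It also cancels that of~(\ref{e:RC}), because $\B^\dagger\ket1=2y\,\T_a\cdot\T_c\ket1$. In the bases of Sec.~2, with $b=i\pi+\frac12\ln v\bar v$, the matrices are (cf.~\cite{KOS})
\begin{equation}
\B_{q\bar q}=\begin{pmatrix}0&-\frac{2\sqrt2}3y\\[2pt]-\frac{2\sqrt2}3y&3b-\frac56y\end{pmatrix},\qquad
\B_{qq}=\begin{pmatrix}\frac{10}3b&-\sqrt2\,y\\[2pt]-\sqrt2\,y&\frac43b\end{pmatrix}.
\end{equation}

We now choose $\mu=Q/|\bar N|$ in the color matrix element of~(\ref{e:master}). In the resonance region, times $\tau\gg N$ are exponentially damped, and times $\tau\ll N$ give only integrable powers of $\ln(\tau/N)$. No large logarithm then remains in $\Omega$ or ${\cal R}$. Equation~(\ref{e:master}) consequently has the following accuracy.
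\begin{itemize}
\item With~(\ref{e:R}) and~(\ref{e:RR}), the squared $W$ term is N$^3$LL. For the $Z$ we claim NNLL, having omitted the two-loop flavor-singlet axial form factor.
\item With~(\ref{e:RC}) and~(\ref{e:evol}), the interference of either resonance with gluon exchange is NNLL. Here $\ket{C(Q)}$ is the one-loop QCD helicity coefficient of~\cite{KS}, divided by $C_q^2$.
\item Terms containing pointlike electroweak amplitudes, taken at tree level, are NLL.
\end{itemize}

Away from the resonance, for $N\to\infty$ at fixed $\omega$, the propagator is itself hard and the whole amplitude is pointlike. The formula then takes the conventional NLL form,
\begin{equation}\label{e:off}
\tilde\sigma(N)=\frac{C_{\rm DY}(N\sqrt{v\bar v})\,C_{\rm SIA}(N)}{144\pi Q^4}\,\bra Ae^{-\xi\B^\dagger}e^{-\xi\B}\ket A .
\end{equation}
The transition is visible in~(\ref{e:RC}). For $\tau\ll N$ we have $\psi\simeq2y\ln(N/\tau)$, which is the first-order evolution of $\ket1$ from the scale $Q/\tau$ down to $Q/N$.

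Unlike at LL, resummation now changes the asymmetry of an individual channel. Take $uu\to uu$ at $v=1/2$. By~(\ref{e:qq}) the polarized cross section is purely sextet, while the QCD cross section has sextet and antitriplet parts in the ratio $9:2$. To first order in $\alpha_W$, the partonic asymmetry is thus multiplied by $11/(9+2\cdot16^{-\xi})>1$.

\section{Charm production at the Jacobian peak}
The polarized charm cross section is dominated by $u\bar d\to W^+\to c\bar s$~\cite{AMV}. To study its peak we integrate over rapidity and write
\begin{align}
\frac{d\sigma_{\rm pol}}{dp_T^2}&=\sum_{a,b}\int\frac{dn}{2\pi i}\,x_T^{-2n}\,\Delta f^a(n+1)f^b(n+1)\,\hat\sigma_{\rm pol}(n),\nonumber\\
\hat\sigma(n)&=\int\frac{d\hat s}{\hat s}\Big(\frac{4p_T^2}{\hat s}\Big)^n\frac{d\hat\sigma}{dp_T^2}\,.
\end{align}
Here $x_T=2p_T/\sqrt s$, moments are $f(n)=\int_0^1dx\,x^{n-1}f(x)$, and $\hat\sigma(n)$ includes the convolution with $D_c$. Put $\delta=1-M^2/4p_T^2$ and $\gamma=\Gamma_V/M$. We take $n$ large with $n\delta$ and $n\gamma$ fixed.

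From $p_T^2=z^2\hat t\hat u/\hat s$ we obtain, at leading power,
\begin{equation}
\frac{\hat s}{4p_T^2}=1+\frac{2s_4}{Q^2}+\hat\eta^2+2(1-z),\qquad
\omega=\delta+i\gamma+\frac{s_4}{Q^2}+\hat\eta^2+2(1-z).
\end{equation}
At fixed $\tau$ and $\tau'$ the three integrations separate. The $s_4$ integral, with $d\hat s=2ds_4$, sets $N=2n-i\theta$, so that $K=2(n-i\theta)$. The $z$ integral gives $D_c(K)$. The $\hat\eta$ integral gives $\sqrt{\pi/(n-i\theta)}$ and sets $v=1/2$, up to corrections of order $1/n$.

At $v=1/2$, Eq.~(\ref{e:moments}) gives $N_a=N_b=n$. Moreover $y=\psi=0$. Singlet and octet therefore decouple, and the singlet entry of $\Omega$ is unity to the orders computed above. In particular, the two-loop interference~(\ref{e:RR}) drops out at the peak even for a finite width.

Write the squared singlet amplitude at $Q^2=4p_T^2(1+x)$ as $\int d\theta\,e^{i\theta x}h(\theta)$, and let ${\cal D}=C_{\rm SIA}D_c$. With $Q=2p_T$, the singlet contribution for given helicities is
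\begin{equation}\label{e:peak}
\hat\sigma_1(n)=\frac{C_{\rm DY}(n)}{72\pi Q^4}\int_{-\infty}^\infty d\theta\,h(\theta)\,\sqrt{\frac\pi{n-i\theta}}\;{\cal R}\big((1-i\theta/n)^2\big)\,{\cal D}(2n-2i\theta).
\end{equation}
For $u\bar d\to c\bar s$ we have $h=|\rho|^2e^{i\theta\delta-\gamma|\theta|}/(2\gamma)$ with $|\rho|=\frac32g_2^2|V_{ud}V_{cs}|$. In this case the single integral~(\ref{e:peak}) is accurate to N$^3$LL.

The tail above the peak, $1/n,\gamma\ll\delta\ll1$, provides an independent check. At small $\theta$, ${\cal R}$ contains the non-analytic term $(\as C_F/\pi)(2i\theta/n)\ln(i\theta)$. Its Fourier transform adds $2\as C_F/(n\gamma\delta^2)$ to the Born tail $1/\delta^2$. In momentum space this tail comes from an on-shell $W$ recoiling against an initial-state gluon with energy $xQ/2$, emitted at a small angle $\vartheta$ to parton $d$. Such a gluon gives $s_4=x\vartheta^2Q^2/4$ and $q^2\simeq Q^2(1-x)$. The eikonal emission rate, integrated over the resonance at $x=\delta$, yields
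\begin{equation}\label{e:tail}
\frac{\as C_F}\pi\int_{x\simeq\delta}\frac{dx}x\int_0^\infty d\vartheta^2\,\frac{e^{-nx\vartheta^2/2}}{(\delta-x)^2+\gamma^2}=\frac{2\as C_F}{n\gamma\delta^2}\,,
\end{equation}
in agreement. This also shows that power corrections to~(\ref{e:off}) above the resonance are enhanced by $1/\gamma$.

At NLL the integral~(\ref{e:peak}) can be done in closed form. We may set ${\cal R}=1$. For a jet, $\ln{\cal D}$ has the Sudakov form $Lf_1(\as L)+f_2(\as L)+\dots$ with $L=\ln K$, so its second derivative in $L$ is ${\cal O}(\as)$. The same holds for a hadron whose input fragmentation function falls as a power of $K$. Hence, up to NNLL terms,
\begin{equation}
{\cal D}(2n-2i\theta)={\cal D}(2n)\Big(1-\frac{i\theta}n\Big)^{-\kappa},\qquad\kappa=-\frac{d\ln{\cal D}}{d\ln K}\Big|_{K=2n}.
\end{equation}
Put $p=\frac12+\kappa$ and use
\[
(1-i\theta/n)^{-p}=\frac{n^p}{\Gamma(p)}\int_0^\infty dx\,x^{p-1}e^{-nx+i\theta x}.
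\]
For the $W$ term, the integral in~(\ref{e:peak}) becomes $|\rho|^2{\cal D}(2n)\sqrt{\pi/n}\;{\cal L}_p(\delta)$, with
\begin{equation}\label{e:shape}
{\cal L}_p(\delta)=\frac{n^p}{\Gamma(p)}\int_0^\infty\frac{dx\,x^{p-1}e^{-nx}}{(\delta+x)^2+\gamma^2}
=-\frac{n^p}\gamma\,{\rm Im}\big[\omega_0^{p-1}e^{n\omega_0}\Gamma(1-p,n\omega_0)\big].
\end{equation}
Here $\omega_0=\delta+i\gamma$, and the last form is for real $n$.

The Born moments correspond to $p=1/2$. Multiplying them by radiative factors that depend only on $n$, as in~\cite{AMV,dFV}, leaves this value unchanged. That procedure is adequate at LL, but it misses an NLL effect at a resonance even if the factors themselves are NLL.

To see the size of $\kappa$, take the one-loop quark jet function~\cite{KRV}, whose $K$-dependent part is $-(\as C_F/\pi)\ln^2[\bar K\mu/(p_TR)]$. Together with~(\ref{e:sia}) it gives, to first order,
\begin{equation}
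\kappa=\frac{\as C_F}\pi\Big[\ln2\bar n+2\ln\frac2R-\frac34\Big].
\end{equation}
The illustrative values $\as=0.15$, $n=5$ and $R=0.4$ give $\kappa\approx0.34$, comparable to the Born exponent $1/2$.

We can now give the ratio of polarized to unpolarized charm moments at NLL. As in~\cite{AMV}, the QCD background consists of $q\bar q\to c\bar c$ and $gg\to c\bar c$. At $v=1/2$ their averaged squared amplitudes, in units of $g_S^4$, are $2/9$ (octet) for quarks, and $2/48$ (singlet) plus $5/48$ (octet) for gluons. At this point $\B=\T_s^2(i\pi-\ln2)$ also for incoming gluons, so each octet term gains a factor $64^\xi$, with $\xi$ taken at $\mu=p_T/\bar n$. The factor ${\cal D}(2n)$ cancels in the ratio. Displaying only the dominant electroweak channel,
\begin{equation}\label{e:AL}
A_L(n)=\frac{{\cal W}\,(\Delta\bar d\;u-\Delta u\;\bar d)}{2{\cal W}\,u\bar d+\frac49\,64^\xi\sum_qq\bar q+\frac1{48}(2+5\cdot64^\xi)\,\dfrac{C_{gg}}{C_{\rm DY}}\,g^2}\,,
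\end{equation}
where ${\cal W}=\alpha_W^2|V_{ud}V_{cs}|^2{\cal L}_p(\delta)/(16\as^2)$. All densities are taken at moment $n+1$, and $C_{gg}$ is the NLL gluon-fusion counterpart of $C_{\rm DY}$. The $Z$ and the other flavors are included in the same way through $h(\theta)$.

For real $n>0$ and $\kappa>0$, the convolution property of gamma distributions gives
\begin{equation}
{\cal L}_{1/2+\kappa}(\delta)=\frac{n^\kappa}{\Gamma(\kappa)}\int_0^\infty dx\,x^{\kappa-1}e^{-nx}\,{\cal L}_{1/2}(\delta+x).
\end{equation}
The kernel is a probability density with mean $\kappa/n$. The area under the peak is therefore unchanged, its weight moves to lower $p_T$, and its maximum is strictly reduced. Now $|A_L(n)|$ increases with ${\cal W}$ and decreases with $\xi$. For the same initial-state factors, its maximum over $\delta$ thus lies below that of the LL prescription, which has $p=1/2$ and $\xi=0$.

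\section{Summary and Conclusions}
We have extended threshold resummation for parity-violating SSAs with hadronic final states from LL to NLL in all tree-level channels. In the resonance region we reach NNLL for the interference with QCD and N$^3$LL for the squared $W$ amplitude. There the cross section factorizes into Drell--Yan and $e^+e^-$ coefficient functions at complex moments, a recoil factor, and a color matrix. To the orders needed, the lifetime enters this matrix through the single function~(\ref{e:psi}). At NLL, radiation from the decay changes the exponent of the Jacobian peak from $1/2$ to $1/2+\kappa$ and lowers the maximum of the charm asymmetry in moment space.

These are analytic leading-power results, based on standard soft--collinear factorization. We have not inverted the moments with fitted parton densities, and so give no revised numerical prediction for RHIC. Such a prediction would need matching to fixed order, including the loop-induced parity violation in gluon channels~\cite{MNR}, and an estimate of charm from gluon splitting. If $n\Gamma_V/M\ll1$, further logarithms of this quantity arise, which our formulas contain only to the fixed orders displayed.

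\end{document}
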